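\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\NN}{{\mathbb N}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\Exp}{\mathrm{Exp}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Index}{Index}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}

\title{Quantised boundary currents without kernel estimates}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Ludewig and Thiang that the current carried by gap-filling states along a general boundary is a coarse Fredholm index. The proof rests on Duhamel's formula and a $2\times2$ block decomposition. It applies to every admissible partition of the domain for which the trace defining the current exists, and needs no growth condition on the symmetry group. We also show that this trace exists when the partition leaves the boundary at a polynomial rate, and that admissibility alone does not guarantee its existence.
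\end{abstract}

\section{Introduction}

Confining a quantum Hall system or a Chern insulator to a domain $W\subset X$ creates new states. Their energies lie in a spectral gap $\Delta$ of the bulk Hamiltonian $H_X$, and they carry a quantised current along $\partial W$. Ludewig and Thiang \cite{LT} made this precise for boundaries of general shape. They cut $W$ into two parts $W_\pm$, and attach to the spectral projection $P_S$ below $\Delta$ an integer which survives large deformations of $W$. Their main theorem \cite[Thm.~6.1]{LT} identifies this integer with the current across the cut,
\begin{equation}\label{eqn:main}
\theta_{W_+}(\Exp_W[P_S])=-2\pi\Tr\bigl(-\varphi'(H_W)\,i[H_{W,\Delta},\Pi]\bigr).
\end{equation}
Here $\Pi$ projects onto $L^2(W_+)$, the operator $H_{W,\Delta}$ is the part of the confined Hamiltonian $H_W$ with energies in $\Delta$, and $\varphi$ falls from $1$ to $0$ across $\Delta$. Their proof assumes that the symmetry group has polynomial growth. It passes through algebras of rapidly decaying smooth kernels, and then through a power series, a polynomial approximation and a Fourier series.

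\medskip

\noindent{\bf Outline.} We show that Eq.~\eqref{eqn:main} holds as soon as its right-hand side is defined. Section~\ref{sec:index} sets up the left-hand side, which is the index of the compression $T_u$ of $u=e^{2\pi i\psi(H_W)}$ to $W_+$. The function $\psi$ may fall from $1$ to $0$ within any interval $I\subset\Delta$ that we like.

Section~\ref{sec:current} contains the proof. Let $Q$ be the spectral projection of $H_W$ for $I$. Since $u$ is the identity on the range of $1-Q$, the self-adjoint operator $D=\Pi-u^*\Pi u$ satisfies $(1-Q)D(1-Q)=0$. So $D$ is trace class once $QD$ is, and has the same trace. Duhamel's formula expresses $QD$ through the current operator, and we get
\begin{equation*}
\Index T_u=\Tr D=\Tr(QD)=2\pi\Tr\bigl(\psi'(H_W)\,i[H_{W,\Delta},\Pi]\bigr).
\end{equation*}
Summing over intervals gives Eq.~\eqref{eqn:main}.

In Section~\ref{sec:existence} we ask when the trace exists. Here the statement in \cite{LT} needs a correction: for the Landau Hamiltonian on a half-plane, there are admissible partitions for which the operator in Eq.~\eqref{eqn:main} is not trace class (Example~\ref{ex:staircase}). Theorem~\ref{thm:existence} shows that it is trace class under a polynomial condition on the cut alone. Section~\ref{sec:cobordism} adds a brief proof of cobordism invariance. We take definitions from \cite{LT}, but use none of its results.

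\medskip

\noindent{\bf Related work:} For straight edges, the equality of current and index is due to Schulz-Baldes, Kellendonk and Richter \cite{SKR,KRS}; see also \cite{EG,KS}. Sharp energy windows and Duhamel's formula already appear in \cite{SKR}, under a trace per unit length. The series expansions of \cite{LT} follow \cite[\S10]{KS}. The shortest earlier proof that we know for curved edges is that of Drouot, Shapiro and Zhu \cite[Prop.~2]{DSZ}, for lattice models. It first shows that $[u,\Pi]$ is trace class, using the kernel estimates of \cite{DZ}. It then inserts smooth energy cutoffs and shows that the resulting remainder has zero trace. For continuum half-planes, Bal \cite{Bal} obtains the trace class properties from the Boutet de Monvel calculus.

Our two lemmas in Section~\ref{sec:current} are standard, the first being due to Avron, Seiler and Simon \cite{ASS}. What is new, to our knowledge, is the block argument which joins them. It derives the trace class property of $D$ from that of the current, so the identity needs neither kernel estimates nor a remainder term. Polynomial transversality conditions related to ours are used in \cite{DZ,MS}. The index map goes back to Roe \cite{Roe}, and our handling of ideals is close to that of \cite{Lud}.

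\section{The boundary index of a spectral gap}\label{sec:index}

{\bf Conventions.} A discrete group $\Gamma$ acts properly, cocompactly and isometrically on a complete connected Riemannian manifold $X$. The bulk Hamiltonian $H_X\geq0$ is a $\Gamma$-invariant self-adjoint operator of Laplace type,\footnote{Earlier parts of \cite{LT} also allow first order elliptic operators. These are never bounded below, as their principal symbol is odd, so they do not occur in \cite[Thm.~6.1]{LT}, where $S$ is compact.} acting on a hermitian bundle which we omit from the notation. We fix a gap $\Delta=(a,b)$ of its spectrum, with $0\leq a<b<\infty$, and let $P_S$ be the spectral projection for $S=\Spec(H_X)\cap[0,a]$.

A \emph{half-space} is a closed set $W\subset X$ such that $\partial W$ has measure zero and $d(\cdot,X\setminus W)$ is unbounded. For a Borel set $Y$, we write $B_R(Y)$ for its closed $R$-neighbourhood and $\Pi_Y$ for multiplication by its characteristic function $\chi_Y$. We regard $L^2(W)$ as a subspace of $L^2(X)$.

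The operator $H_W\geq0$ is a self-adjoint realisation on $W$, given by a local elliptic boundary condition. As in \cite{LT}, this is understood to provide finite propagation speed and regularity up to the boundary (see \cite{CGT,Taylor}). We use these in the following form, also for $W=X$.
\begin{itemize}
\item[(L)] $\cos(t\sqrt{H_W})$ has propagation at most $|t|$. It agrees with $\cos(t\sqrt{H_X})$ on $L^2(Y)$ if $d(Y,X\setminus W)>|t|$.
\item[(E)] $\Pi_Yf(H_W)$ is trace class if $Y$ is bounded and $f\in\cS(\RR)$.
\end{itemize}
No uniformity along $\partial W$ is required in (E). Outside Section~\ref{sec:existence}, ``compact'' could replace ``trace class'' there.

\subsection{Localisation at the boundary}

The Roe algebra $C^*(X)$ is the norm closure of the locally compact operators of finite propagation. Taking only the $\Gamma$-invariant ones gives $C^*(X,\Gamma)$. Taking only those supported in some $B_R(Y)$ gives an ideal $C^*_X(Y)\subset C^*(X)$. The algebra localised at the boundary is
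\begin{equation*}
C^*_W(\partial W)=\Pi_W\,C^*_X(X\setminus W)\,\Pi_W,
\end{equation*}
an ideal in $\Pi_WC^*(X)\Pi_W$. (On $W$, the distances to $\partial W$ and to $X\setminus W$ coincide.)

\begin{lemma}\label{lem:localisation}
Let $f\in\cS(\RR)$. Then $f(H_X)\in C^*(X,\Gamma)$ and
\begin{equation*}
f(H_W)-\Pi_Wf(H_X)\Pi_W\in C^*_W(\partial W).
\end{equation*}
If $f(H_X)=0$, then $\|f(H_W)\Pi_Y\|\leq C_m(1+d(Y,X\setminus W))^{-m}$ for all $Y\subset W$ and $m\geq0$.
\end{lemma}

\begin{proof}
Write $f(s^2)=\int c(t)\cos(ts)\,\dd t$ with $c\in\cS(\RR)$, and define $f_r\in C_0([0,\infty))$ by restricting the integral to $|t|\leq r$. Then $\|f-f_r\|_\infty=O(r^{-m})$ for every $m$. By (E) and (L), the operators $f_r(H_X)$ and $f_r(H_W)$ are locally compact, have propagation at most $r$, and agree on $L^2(Y)$ if $d(Y,X\setminus W)>r$. Letting $r\to\infty$ gives the first two claims, and $r=\frac12d(Y,X\setminus W)$ gives the third.
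\end{proof}

Let $p$ be a projection in $C^*(X,\Gamma)$, or in a matrix algebra over it, and put $q=\Pi_Wp\Pi_W$. Then $q-q^2=\Pi_Wp\,\Pi_{X\setminus W}\,p\Pi_W$ lies in $C^*_W(\partial W)$. So $q$ is a projection modulo this ideal, $e^{2\pi iq}-1$ belongs to the ideal, and we can set
\begin{equation}\label{eqn:exp}
\Exp_W[p]=[e^{2\pi iq}]\in K_1\bigl(C^*_W(\partial W)\bigr).
\end{equation}
This is the usual formula \cite[9.3.2]{Bla} for the exponential map of the quasi-equivariant extension in \cite[\S2]{LT}, in which $q$ is the canonical lift of $p$. For projections over the unitisation, one compresses only the non-scalar part.

A \emph{switch function} is a smooth $\psi:\RR\to\RR$ which equals $1$ on $(-\infty,a]$ and $0$ on $[b,\infty)$.

\begin{lemma}\label{lem:switch}
$\Exp_W[P_S]=[e^{2\pi i\psi(H_W)}]$ for every switch function $\psi$.
\end{lemma}

\begin{proof}
On $[0,\infty)$, $\psi$ agrees with a Schwartz function, and $\psi(H_X)=P_S$. By Lemma~\ref{lem:localisation}, the segment joining $\psi(H_W)$ to $\Pi_WP_S\Pi_W$ is constant modulo $C^*_W(\partial W)$. Exponentiating it gives a path of unitaries in $1+C^*_W(\partial W)$.
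\end{proof}

In particular, $\Exp_W[P_S]\neq0$ forces $\Delta\subset\Spec(H_W)$, since otherwise $\psi$ could switch inside the resolvent set. This is the gap-filling argument of \cite[\S3.2]{LT}.

\subsection{Partitions and the index map}

\begin{definition}[{\cite[Def.~4.2]{LT}}]
Let $W_+$ be the closure of an open subset of $W$, and put $W_-=\overline{W\setminus W_+}$. The partition $W=W_+\cup W_-$ is \emph{admissible} if the cut $N=W_+\cap W_-$ has measure zero and, for every $R\geq0$,
\begin{enumerate}
\item[(i)] $B_R(W_+)\cap B_R(W_-)\subset B_{R'}(N)$ for some $R'$;
\item[(ii)] $B_R(N)\cap B_R(X\setminus W)$ is bounded.
\end{enumerate}
\end{definition}

Fix such a partition and write $\Pi=\Pi_{W_+}$. If $T$ is locally compact, of finite propagation and supported near $\partial W$, then $[T,\Pi]$ is supported in some $B_R(W_+)\cap B_R(W_-)\cap B_R(X\setminus W)$. This set is bounded by (i) and (ii), so $[T,\Pi]$ is compact. By continuity the same holds for all $T\in C^*_W(\partial W)$. Hence for a unitary $u$ over $C^*_W(\partial W)^+$, the compression $T_u=\Pi u\Pi$ is Fredholm on the range of $\Pi$, and we obtain a homomorphism
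\begin{equation*}
\theta_{W_+}:K_1\bigl(C^*_W(\partial W)\bigr)\to\ZZ,\qquad[u]\mapsto\Index T_u=\dim\ker T_u-\dim\ker T_u^*.
\end{equation*}

\section{Quantisation of the current}\label{sec:current}

Put $H_{W,\Delta}=H_W\chi_\Delta(H_W)$, a bounded self-adjoint operator on $L^2(W)$. For a switch function $\varphi$, the \emph{current operator} is
\begin{equation*}
J=-\varphi'(H_W)\,i[H_{W,\Delta},\Pi].
\end{equation*}

\begin{theorem}\label{thm:main}
For any $\Gamma$, any admissible partition and any switch function $\varphi$ such that $J$ is trace class,
\begin{equation*}
\theta_{W_+}(\Exp_W[P_S])=-2\pi\Tr J.
\end{equation*}
\end{theorem}

\begin{remark}[{\bf Comparison with \cite[Thm.~6.1]{LT}}]
The theorem covers every case in which Eq.~\eqref{eqn:main} has a meaning. Monotonicity of $\varphi$ is not required. In fact, the proof only uses that $\varphi$ is smooth and real, that $\varphi(a)=1$ and $\varphi(b)=0$, and that $\varphi'$ vanishes on $\Spec(H_W)\setminus\Delta$.

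The sign in Eq.~\eqref{eqn:main} is the one printed in \cite{LT}, and it is correct for the convention \eqref{eqn:exp}. With the convention $e^{-2\pi iq}$ used there, it should be reversed; a sign is lost in the final Fourier summation of that paper.
\end{remark}

\subsection{An index formula in Hilbert space}

In this subsection, $\Pi$ is any orthogonal projection on a Hilbert space, $A$ is any bounded self-adjoint operator, and $P^\perp$ means $1-P$.

\begin{lemma}[\cite{ASS}]\label{lem:index}
If $u$ is unitary and $D=\Pi-u^*\Pi u$ is trace class, then $T_u$ is Fredholm and $\Index T_u=\Tr D$.
\end{lemma}

\begin{proof}
Put $T=T_u$ and $V=\Pi u\Pi^\perp$. The diagonal blocks of $D$ with respect to $\Pi$ are $1-T^*T$ and $-V^*V$, and $VV^*=1-TT^*$. Hence
\begin{equation*}
\Tr D=\Tr(1-T^*T)-\Tr(1-TT^*),
\end{equation*}
with both operators trace class. The non-zero eigenvalues of $T^*T$ and $TT^*$ agree, with multiplicity, so only $\dim\ker T-\dim\ker T^*$ remains.
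\end{proof}

\begin{lemma}\label{lem:duhamel}
Let $v(\lambda)=v_0+\int c(t)e^{it\lambda}\,\dd t$, where $\int(1+|t|)|c(t)|\,\dd t<\infty$. If a bounded operator $G$ commutes with $A$ and $G[A,\Pi]$ is trace class, then so is $G[v(A),\Pi]$, and
\begin{equation*}
\Tr\bigl(G[v(A),\Pi]\bigr)=\Tr\bigl(v'(A)\,G[A,\Pi]\bigr).
\end{equation*}
\end{lemma}

\begin{proof}
By Duhamel's formula,
\begin{equation*}
G[e^{itA},\Pi]=i\int_0^te^{isA}\,G[A,\Pi]\,e^{i(t-s)A}\,\dd s.
\end{equation*}
This has trace norm at most $|t|\,\|G[A,\Pi]\|_1$, and trace $it\Tr(e^{itA}G[A,\Pi])$. Multiply by $c(t)$ and integrate.
\end{proof}

\begin{proposition}\label{prop:window}
Let $I$ be a compact interval and $Q=\chi_I(A)$, and suppose that $Q[A,\Pi]$ is trace class. Let $\psi:\RR\to\RR$ be smooth, and integer-valued outside $I$. Then $u=e^{2\pi i\psi(A)}$ satisfies
\begin{equation*}
\Index T_u=2\pi\Tr\bigl(\psi'(A)\,i[A,\Pi]\bigr).
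\end{equation*}
\end{proposition}

\begin{proof}
Let $D=\Pi-u^*\Pi u=u^*[u,\Pi]$. Since $e^{2\pi i\psi}-1\in C_c^\infty(\RR)$, Lemma~\ref{lem:duhamel} applies with $v=e^{2\pi i\psi}$ and $G=Qu^*$. It shows that $QD$ is trace class, with
\begin{equation*}
\Tr(QD)=\Tr\bigl(v'(A)u^*Q[A,\Pi]\bigr)=2\pi i\Tr\bigl(\psi'(A)[A,\Pi]\bigr).
\end{equation*}
From $uQ^\perp=Q^\perp$ we get $Q^\perp DQ^\perp=0$. As $D$ is self-adjoint, it follows that
\begin{equation*}
D=QD+Q^\perp(QD)^*.
\end{equation*}
So $D$ is trace class. The last term is $Q^\perp DQ$, which is traceless, so $\Tr D=\Tr(QD)$. Now apply Lemma~\ref{lem:index}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

Put $A=H_{W,\Delta}$, $g=-\varphi'$ and $\Theta=\theta_{W_+}(\Exp_W[P_S])$. Since $0\notin\Delta$, we have $f(A)=f(H_W)$ for every bounded Borel function $f$ that is constant outside $\Delta$.

Choose a smooth partition of unity $(\eta_j)$ on the open set $\Omega=\{\lambda\in\Delta:g(\lambda)\neq0\}$, with each $\eta_j$ non-zero and supported in a compact interval $I_j\subset\Omega$. On $I_j$, the function $g$ has constant sign and is bounded away from zero. Therefore $m_j=\int\eta_jg$ is non-zero, and
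\begin{equation*}
\chi_{I_j}(A)\,i[A,\Pi]=(\chi_{I_j}/g)(H_W)\,J
\end{equation*}
is trace class. Applying Lemma~\ref{lem:switch} and Proposition~\ref{prop:window} to the switch function $\psi(\lambda)=m_j^{-1}\int_\lambda^\infty\eta_jg$ gives
\begin{equation*}
m_j\Theta=-2\pi\Tr\bigl(\eta_j(H_W)J\bigr).
\end{equation*}
Now sum over $j$. On the left, $\sum_jm_j=\varphi(a)-\varphi(b)=1$. On the right, the partial sums of $\sum_j\eta_j(H_W)$ are contractions converging strongly to $\chi_\Omega(H_W)$, and $\chi_\Omega(H_W)J=J$. As $J$ is trace class, the traces sum to $\Tr J$.\qed

\section{Existence of the trace}\label{sec:existence}

Admissibility says that $N$ moves away from $\partial W$, but not how fast.

\begin{definition}
An admissible partition is \emph{polynomially transverse} if $N$ lies within bounded distance of a sequence of points $x_j$ such that, for some $m>0$,
\begin{equation*}
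\sum_j\bigl(1+d(x_j,X\setminus W)\bigr)^{-m}<\infty.
\end{equation*}
\end{definition}

When $\Gamma$ has polynomial growth, it suffices that the diameter of $N\cap B_R(X\setminus W)$ grows at most polynomially in $R$: take a maximal $1$-separated subset of $N$. The condition also holds for a hyperbolic half-plane cut along a geodesic ray perpendicular to its boundary, although $\Gamma$ then grows exponentially.

\begin{theorem}\label{thm:existence}
For a polynomially transverse partition, $J$ is trace class for every switch function $\varphi$. Hence Eq.~\eqref{eqn:main} holds.
\end{theorem}

\begin{proof}
We first replace $H_W$ by a bounded operator of finite propagation. Take a non-zero, even, smooth $c\geq0$ supported in $[-1,1]$, and let
\begin{equation*}
\rho(\lambda)=\int c(t)\cos\bigl(\varepsilon t\sqrt\lambda\bigr)\,\dd t,\qquad\lambda\geq0.
\end{equation*}
This extends to a Schwartz function. It has a strict maximum at $0$, with $\rho'(0)<0$, and tends to zero at infinity. Decreasing $\varepsilon\leq1$ only stretches its graph, so we can arrange that $\rho'<0$ on $[0,b]$ and $\rho<\rho(b)$ on $(b,\infty)$. By (L), $\tilde H=\rho(H_W)$ has propagation at most $1$, and agrees with $\rho(H_X)$ at distance greater than $1$ from $X\setminus W$.

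\smallskip
\noindent\emph{Step 1: If $f\in\cS(\RR)$ and $f(H_X)=0$, then $f(H_W)[\tilde H,\Pi]$ is trace class.}
The commutator is supported in $W\cap B_1(W_+)\cap B_1(W_-)$. By (i), this set splits into Borel pieces $Y_j\subset B_R(x_j)$, for some fixed $R$. Since $\Pi$ commutes with $\Pi_{Y_j}$,
\begin{equation*}
\bigl\|f(H_W)[\tilde H,\Pi]\bigr\|_1\leq2\sum_j\|f(H_W)\Pi_{Y_j}\|\,\|\Pi_{Y_j}\tilde H\|_1.
\end{equation*}
The trace norms on the right are finite by (E). They are bounded in $j$, because $\Pi_{Y_j}\tilde H=\Pi_{Y_j}\rho(H_X)$ for all but finitely many $j$, and $\Gamma$ moves each $Y_j$ into one fixed bounded set. The operator norms are summable by Lemma~\ref{lem:localisation}.

\smallskip
\noindent\emph{Step 2: Returning to $A=H_{W,\Delta}$.}
Let $w(\lambda)=(\lambda-a)^2(b-\lambda)^2\chi_\Delta(\lambda)$. As $\varphi'$ vanishes to infinite order at $a$ and $b$, we have $\varphi'=fw$ with $f$ smooth and zero outside $\Delta$. With $G=f(H_W)$, the Leibniz rule gives
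\begin{equation*}
\varphi'(H_W)[A,\Pi]=G[w(H_W)A,\Pi]-G[w(H_W),\Pi]A.
\end{equation*}
By the choice of $\rho$, the functions $w(\lambda)$ and $\lambda w(\lambda)$ on $[0,\infty)$ are both of the form $v\circ\rho$. Here $v$ is zero outside $[\rho(b),\rho(a)]$, smooth on this interval, and vanishes with its first derivative at the endpoints. Three integrations by parts show that its Fourier transform is $O(|t|^{-3})$. So $w(H_W)$ and $w(H_W)A$ are functions of $\tilde H$ to which Lemma~\ref{lem:duhamel} applies. By Step 1, both terms on the right are trace class.
\end{proof}

The next example shows that some condition beyond admissibility is needed. It satisfies all the hypotheses of \cite[Thm.~6.1]{LT}, so the trace class assertion made in the proof of that theorem does not hold in the stated generality.

\begin{example}[{\bf Steep staircases}]\label{ex:staircase}
Take the Landau Hamiltonian $\frac12\bigl(-\partial_x^2+(-i\partial_y-x)^2\bigr)$ on $\RR^2$, with $\Delta=(\frac12,\frac32)$, and impose the Dirichlet condition on $W=\{x\geq0\}$. Fix a switch function $\varphi$, and let $J(Z)$ denote the current operator with $\Pi_Z$ in place of $\Pi$. For a sequence $L=(L_n)\in\NN^\NN$, put
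\begin{equation*}
W_+^L=\bigcup_{n\geq0}[n,n+1]\times[-L_n,\infty).
\end{equation*}
This is admissible: (i) holds because $W$ is convex, and (ii) because the cut meets each strip $\{0\leq x\leq R\}$ in a bounded set. We claim that $J(W_+^L)$ fails to be trace class for some $L$.

Suppose otherwise. The map $L\mapsto J(W_+^L)$ is strongly continuous for the product topology, and trace norm balls are strongly closed. By Baire's theorem, we can fix $L_0,\dots,L_{n-1}$, for some $n\geq1$, so that $\|J(W_+^L)\|_1$ is bounded independently of the remaining entries. Sending these to infinity shows that $J(Z)$ is trace class, where $Z$ consists of the first $n$ columns together with $\{x\geq n\}$.

Now translate $Z$ upwards. Vertical translations commute with $H_W$ and tend weakly to zero, so the translates of the compact operator $J(Z)$ tend strongly to zero. They also tend strongly to $J(\{x\geq n\})$, which must therefore vanish.

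The Fourier transform in $y$ decomposes $H_W$ into the Dirichlet oscillators $h(k)=\frac12(-\partial_x^2+(k-x)^2)$ on the half-line. The lowest eigenvalue $E(k)$ is simple, depends continuously on $k$, and takes every value in $(\frac12,\infty)$, see \cite{DP}. Its eigenfunction $\phi_k$ is strictly positive on $(0,\infty)$. Taking adjoints in $J(\{x\geq n\})=0$ gives
\begin{equation*}
\bigl[h(k)\chi_\Delta(h(k)),\chi_{[n,\infty)}\bigr]\,\varphi'(h(k))=0
\end{equation*}
for almost every $k$. Choose such a $k$ with $\varphi'(E(k))\neq0$, and apply this identity to $\phi_k$. We find that $\chi_{[n,\infty)}\phi_k$ is an eigenfunction for $E(k)$, hence a multiple of $\phi_k$. This contradicts the positivity of $\phi_k$.
\end{example}

\section{Cobordism invariance of the current}\label{sec:cobordism}

By Theorem~\ref{thm:main}, any deformation that preserves the index also preserves the current, provided that both currents exist. We finish with the two invariance statements of \cite[Prop.~4.8, Thm.~4.12]{LT}. The strategy is theirs, with ideals taking the place of the matrix and series computations.

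\begin{theorem}
Let $W=W_+\cup W_-$ be an admissible partition with cut $N$.
\begin{enumerate}
\item[(1)] If $W_+'\subset W$ is admissible, and $W_+\triangle W_+'$ meets each $B_R(X\setminus W)$ in a bounded set, then $\theta_{W_+}=\theta_{W_+'}$.
\item[(2)] If $W'=W_+'\cup W_-'$ and $W''=W_+\cup W_-'$ are admissible partitions of half-spaces with the same cut $N$, then $\theta_{W_+}\circ\Exp_W=\theta_{W_+'}\circ\Exp_{W'}$.
\end{enumerate}
\end{theorem}

\begin{proof}
Extend unitaries $u\in1+C^*_W(\partial W)$ by the identity to $L^2(X)$, and put $F_Z(u)=1+\Pi_Z(u-1)$. The operator $F_{W_+}(u)$ is triangular with diagonal blocks $T_u$ and $1$, so its index is $\theta_{W_+}[u]$. Moreover, $F_{W_+}(u)F_{W_-}(u)=u$ modulo compact operators, so $\theta_{W_-}=-\theta_{W_+}$. We also note that, by local compactness and continuity,
\begin{equation}\label{eqn:compact}
\Pi_Z\,C^*_X(Y)\text{ consists of compact operators if every }Z\cap B_R(Y)\text{ is bounded.}
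\end{equation}
With $Z=W_+\triangle W_+'$ and $Y=X\setminus W$, this shows that $F_{W_+}(u)-F_{W_+'}(u)$ is compact, which proves (1).

For (2), first compare $W$ with $W''$, and let $Y=W\triangle W''$. A point of $W\setminus W''$ lies in $W_-$. If it also lies in $B_R(W_+)$, then it is in $B_{R'}(N)$ by (i) for $W$, and so in a fixed bounded set by (ii) for $W''$. The same applies to $W''\setminus W$. Hence $W_+\cap B_R(Y)$ is bounded for every $R$.

The compressions $q$ and $q''$ of a projection $p$ to $W$ and $W''$ agree modulo the ideal $C^*_X(Y)$, and therefore so do their exponentials. By \eqref{eqn:compact}, $F_{W_+}(e^{2\pi iq})$ and $F_{W_+}(e^{2\pi iq''})$ have the same index. The same argument compares $W''$ with $W'$ along their common part $W_-'$. Altogether,
\begin{align*}
\theta_{W_+}\circ\Exp_W=\theta_{W_+}\circ\Exp_{W''}&=-\theta_{W_-'}\circ\Exp_{W''}\\
&=-\theta_{W_-'}\circ\Exp_{W'}=\theta_{W_+'}\circ\Exp_{W'}.\qedhere
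\end{align*}
\end{proof}

\begin{thebibliography}{99}

\bibitem{ASS} J.~Avron, R.~Seiler and B.~Simon. The index of a pair of projections. \emph{J. Funct. Anal.} 120 (1994), 220--237.

\bibitem{Bal} G.~Bal. A bulk--edge correspondence for two-dimensional self-adjoint boundary and interface problems. arXiv:2610.05616.

\bibitem{Bla} B.~Blackadar. \emph{$K$-Theory for Operator Algebras}, 2nd ed. Cambridge University Press, 1998.

\bibitem{CGT} J.~Cheeger, M.~Gromov and M.~Taylor. Finite propagation speed, kernel estimates for functions of the Laplace operator, and the geometry of complete Riemannian manifolds. \emph{J. Differential Geom.} 17 (1982), 15--53.

\bibitem{DP} S.~De Bi\`evre and J.~V.~Pul\'e. Propagating edge states for a magnetic Hamiltonian. \emph{Math. Phys. Electron. J.} 5 (1999), Paper 3.

\bibitem{DSZ} A.~Drouot, J.~Shapiro and X.~Zhu. Absolutely continuous spectrum for truncated topological insulators. arXiv:2410.02157.

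\bibitem{DZ} A.~Drouot and X.~Zhu. The bulk-edge correspondence for curved interfaces. arXiv:2408.07950.

\bibitem{EG} P.~Elbau and G.~M.~Graf. Equality of bulk and edge Hall conductance revisited. \emph{Comm. Math. Phys.} 229 (2002), 415--432.

\bibitem{KRS} J.~Kellendonk, T.~Richter and H.~Schulz-Baldes. Edge current channels and Chern numbers in the integer quantum Hall effect. \emph{Rev. Math. Phys.} 14 (2002), 87--119.

\bibitem{KS} J.~Kellendonk and H.~Schulz-Baldes. Quantization of edge currents for continuous magnetic operators. \emph{J. Funct. Anal.} 209 (2004), 388--413.

\bibitem{Lud} M.~Ludewig. Coarse geometry and its applications in solid state physics. arXiv:2308.06384.

\bibitem{LT} M.~Ludewig and G.~C.~Thiang. Cobordism invariance of topological edge-following states. \emph{Adv. Theor. Math. Phys.} 26 (2022), 673--710. Numbering follows arXiv:2001.08339.

\bibitem{MS} A.~Martinian and T.~Stoiber. Kubo formulas and bulk-edge correspondence for curved boundaries. arXiv:2608.29524.

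\bibitem{Roe} J.~Roe. Partitioning non-compact manifolds and the dual Toeplitz problem. In \emph{Operator Algebras and Applications, Vol.~1}, Cambridge University Press, 1988, 187--228.

\bibitem{SKR} H.~Schulz-Baldes, J.~Kellendonk and T.~Richter. Simultaneous quantization of edge and bulk Hall conductivity. \emph{J. Phys. A} 33 (2000), L27--L32.

\bibitem{Taylor} M.~E.~Taylor. \emph{Partial Differential Equations I: Basic Theory}, 2nd ed. Springer, 2011.

\end{thebibliography}

\end{document}
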